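\documentclass[reprint,aps,pra]{revtex4-1}

\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Interference of a Quantum Dot Single-Photon Source and a Laser\\
beyond the Two-Photon Visibility Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A quantum relay transfers a laser-generated qubit onto a photon from a quantum dot, with a fidelity set by how well the two sources interfere.
In a two-photon coincidence measurement, the visibility is capped by their mode overlap $M$ and by coincidences from the laser alone.
Here we show theoretically that linear optics and auxiliary laser light remove both limits, for any nonzero overlap and source efficiency $\eta$.
For a single-photon qubit in the laser mode, the lowest infidelity possible with $N$ photons in the analyzer is exactly $(1-M)/[NM+2(1-M)]$, and homodyne detection with one round of feed-forward gives unit fidelity with probability $2\eta M/27$.
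Between two dots the same method makes the error quadratic in the mode mismatch, and for overlaps of at least 98\,\% no other use of laser light guarantees a higher fidelity.
\end{abstract}

\maketitle

Two-photon interference \cite{Hong1987} underlies the Bell-state measurements with which optical networks teleport qubits \cite{Bennett1993} and extend entanglement.
Whatever distinguishes the two photons appears as an error in the transferred state.

The problem is most acute when the sources are of different kinds.
In a quantum relay, \cite{Jacobs2002} the qubit arrives in an attenuated laser pulse and meets one photon of an entangled pair, for which a semiconductor quantum dot (QD) is a natural source.
Interference with a laser was observed with down-converted photons \cite{Rarity2005} and later with QDs, \cite{Bennett2009} followed by the teleportation of laser qubits. \cite{Stevenson2013}
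Felle \textit{et al.} \cite{Felle2015} brought the QD experiment to telecom wavelength and measured a raw visibility of 60\,\%.
They pointed out that laser-laser coincidences would hold even a perfect emitter to 76\,\% at their intensity ratio.

Since then, telecom relays have been built, \cite{Huwer2017,Anderson2020} and the overlap between a single photon and a laser pulse has been carefully optimized. \cite{Lam2025,Grayson2026}
Teleportation between remote telecom QDs has reached a process fidelity of 92.7\,\% in a 30\,ps window, with the interference visibility as the main limitation. \cite{Joos2026}
These advances rest on better sources, filtering and time gating.
The Bell-state measurement itself still passes the remaining mode mismatch to the output at first order.

A different remedy is photon distillation, \cite{Sparrow2017,Marshall2022,Saied2024,Somhorst2024} which consumes $N$ single photons per attempt to divide a small mismatch by $N$.
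This factor is optimal, and the method has been demonstrated with a QD. \cite{Somhorst2026}
Auxiliary photons inside a Bell-state measurement generally make the error worse, with modest gains for certain correlated errors. \cite{Hoven2026}
Homodyne conditioning has been proposed against multi-photon errors. \cite{Asenbeck2024}
We know of no earlier work in which classical light removes the error due to distinguishability.

In this Letter, we show that it can do so, without filters, timing resolution or further single photons.
We first lift the limit of Ref.~\onlinecite{Felle2015} for attenuated laser pulses.
We then find the exact optimum for a given number of photons, and finally give a measurement whose success probability stays finite as the error vanishes.
All numbers below are values of closed formulas.

The QD emits a pair in the state $\ket{\Phi}=(\ket{HH}+\ket{VV})/\sqrt2$.
One photon, A, reaches the analyzer with probability $\eta>0$, given that its partner is present.
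All laser light occupies one spectral-temporal mode $f$.
The spectral-temporal state $\rho_A$ of A is arbitrary but independent of polarization, and we write $M=\bra{f}\rho_A\ket{f}>0$ and $\epsilon=1-M$.
The analyzer is a linear circuit acting on path and polarization.
Its detectors resolve photon number, but neither time nor frequency, and a common detector efficiency is counted as loss at the inputs.
Dark counts and multi-photon emission from the QD are neglected.
Such a measurement cannot couple $f$ to other modes, so A behaves as a photon in $f$ with probability $M$ and as a distinguishable particle otherwise.

Suppose that the lasers alone produce coherent amplitudes $\beta_j$ at the outputs $\hat c_j$, so that a pattern of counts $n=(n_j)$ has the Poissonian probability $p_n$.
Let $u_j\in\mathbb{C}^2$ hold the amplitudes for the two polarizations of A to reach output $j$.
A photon in $f$ contributes through $\bra{n}\hat c_j^\dagger\ket{\beta}=(n_j/\beta_j)\langle n|\beta\rangle$.
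A distinguishable photon at output $j$ leaves $n_j-1$ counts to the lasers, which has probability $p_nn_j/|\beta_j|^2$.
We label the individual counts by $i$, set $a_i=u_j/\beta_j$ for a count at output $j$, and put $\bar a=\sum_ia_i$.
The partner photon is then left in the unnormalized state
\begin{equation}
\sigma=\frac{p_n}{2}\Big[\eta M\proj{\bar a}+\eta\epsilon\sum_i\proj{a_i}+(1-\eta)I\Big].
\label{eq:one}
\end{equation}
Outputs with $\beta_j=0$ are covered by continuity, here and below.
Amplitudes add in the first term and probabilities in the second.
This is the familiar stimulated enhancement of multi-photon coincidences, \cite{Sun2007} and it is the resource we use.

Let the qubit $\psi=(\psi_H,\psi_V)$ be carried by a pulse of amplitude $\alpha$, with random phase and mean photon number $\mu=|\alpha|^2$.
The usual analyzer is a 50:50 beam splitter (BS) followed by polarizing splitters.
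We accept $k$ counts of each polarization behind one BS output, and none behind the other.
Then $\bar a=(k/\alpha)(1/\psi_H,1/\psi_V)$, which is proportional to $\psi$ after a bit flip, and the sum in Equation~\ref{eq:one} is diagonal with entries $k/(\mu|\psi_p|^2)$.
For $|\psi_H|=|\psi_V|$, the polarization fringes of the partner have the visibility
\begin{equation}
V_k=\frac{k^2M}{k^2M+k\epsilon+r/2},\qquad r=\frac{\mu(1-\eta)}{\eta}.
\label{eq:Vk}
\end{equation}
At low efficiency, $r$ is the ratio of laser to QD intensity, and $V_1=M/(1+r/2)$ is the limit found in Ref.~\onlinecite{Felle2015}.
Their ratio $r=0.63$ gives 76\,\% for $M=1$, and an effective overlap $M=0.79$ reproduces their 60\,\%.
With the same parameters, $V_2=81$\,\% and $V_3=88$\,\%.
Four-fold coincidences from the imperfect emitter thus exceed the two-fold limit for a perfect one.

These events, however, take $2k-1$ copies of the qubit from the pulse.
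A relay should work with a single copy, so the extra photons must come from a local laser that knows nothing about $\psi$.

We therefore send each polarization $p$ into its own $k$-port Fourier interferometer, with matrix $\omega^{jm}/\sqrt k$, $\omega=e^{2\pi i/k}$ and $k\geq3$.
A local laser of amplitude $\gamma$ enters input $m=0$, the qubit pulse enters $m=1$, and A enters $m=-1$.
Success is one count at each of the $2k$ outputs.
The cancellations that follow are instances of the zero-transmission law, \cite{Tichy2010} which is also used, with auxiliary single photons, in distillation and tele-amplification. \cite{Guanzon2022}

We choose $|\gamma|^2=\mu$ and write $y_p=-\alpha\psi_p/\gamma=e^{i\varphi}\psi_p$, with $\varphi$ uniformly random, so that $\beta_j=\gamma(1-y_p\omega^j)/\sqrt k$.
From $\prod_j(1-y\omega^j)=1-y^k$ and $(1-y^k)/(1-y\omega^j)=\sum_{m=0}^{k-1}y^m\omega^{jm}$, Equation~\ref{eq:one} becomes
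\begin{equation}
\sigma=C\big[k^2M\proj{g}+k\epsilon\,\mathrm{diag}(h_H,h_V)+r\ell I\big].
\label{eq:fourier}
\end{equation}
Here $C=\eta e^{-3\mu}\mu^{2k-1}/(2k^{2k})$ and
\begin{align}
g_H&=y_H(1-y_V^k),\qquad \ell=|1-y_H^k|^2|1-y_V^k|^2,\nonumber\\
h_H&=|1-y_V^k|^2\sum_{m=0}^{k-1}|y_H|^{2m},
\end{align}
with $g_V$ and $h_V$ given by exchanging $H$ and $V$.
The amplitude $g$ contains only the powers $1$ and $k+1$ of $\alpha$.
Interference therefore selects the one-photon part of the pulse and rejects its parts with $2$ to $k$ photons.

To bound the error, let $\psi^\perp$ be orthogonal to $\psi$, put $q_p=|\psi_p|^2$ and $q=\max_pq_p$, and denote the average over $\varphi$ by an overline.
Direct substitution gives
\begin{align}
\overline{|\langle\psi|g\rangle|^2}&=1+|q_H\psi_V^k+q_V\psi_H^k|^2\geq1,\nonumber\\
|\langle\psi^\perp|g\rangle|^2&=q_Hq_V|\psi_H^k-\psi_V^k|^2\leq4q^{k+1}(1-q)\leq2/k,\nonumber\\
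q_V\overline{h_H}+q_H\overline{h_V}&=2-2(q_Hq_V)^k\leq2,\nonumber\\
\overline{\ell}&=1+|\psi_H^k+\psi_V^k|^2+(q_Hq_V)^k\leq3,
\end{align}
where we used $q^{k+1}(1-q)\leq1/[e(k+1)]$.
Hence every input state is teleported with a fidelity $F_\psi$ that satisfies
\begin{equation}
1-F_\psi\leq\frac{2}{kM}+\frac{3r}{k^2M}.
\label{eq:laser}
\end{equation}
This tends to zero for any fixed overlap, efficiency and laser intensity.
For $q_H=q_V$ the visibility is $M/(M+4\epsilon/k+2r/k^2)$, up to terms of order $2^{-k}$, which is 86\,\% for $k=8$ and the parameters above.
The success probability is of order $Ck^2M$ and falls very steeply with $k$.
Equation~\ref{eq:laser} is thus a statement of principle, and we return to the rate below.

We next ask how well any circuit can do when the qubit is a single photon, B.
We take B to be half of a second pair $\ket{\Phi}$, and denote by $F$ the fidelity of the two heralded partners to $\ket{\Phi}$.
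This is both the fidelity of entanglement swapping and the process fidelity of teleportation.
For later use we allow overlaps $M_A$ and $M_B$, with the mismatched parts of A and B orthogonal to each other, \cite{Sparrow2017} and define the odds $\kappa_A=(1-M_A)/M_A$ and $\kappa_B=(1-M_B)/M_B$.
Vectors $b_i$ and $\bar b$ are defined for B as they were for A.
With $\bra{n}\hat c_j^\dagger\hat c_l^\dagger\ket{\beta}=n_j(n_l-\delta_{jl})\langle n|\beta\rangle/(\beta_j\beta_l)$, the counting that led to Equation~\ref{eq:one} gives, when both photons arrive,
\begin{equation}
\rho\propto\proj{\Psi}+\kappa_AX+\kappa_BY+\kappa_A\kappa_BZ,
\label{eq:two}
\end{equation}
where
\begin{align}
\Psi&=\sum_{i\neq l}a_i\otimes b_l,\qquad Z=\sum_{i\neq l}\proj{a_i}\otimes\proj{b_l},\nonumber\\
X&=\sum_i\proj{a_i}\otimes\proj{\bar b-b_i},\nonumber\\
Y&=\sum_i\proj{\bar a-a_i}\otimes\proj{b_i}.
\end{align}

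Let B be in the laser mode, so that $\kappa_B=0$ and $M_A=M$.
In the Fourier circuit $\bar b=0$, so no herald occurs if A is lost, and $a_i\otimes b_i=\ket{pp}/\gamma^2$ for each of the $k$ counts of polarization $p$.
Thus $\rho\propto2k^2M\proj{\Phi}+k\epsilon(\proj{HH}+\proj{VV})$.
With $N=2k$ photons in total, the fidelity is
\begin{equation}
F_N=\frac{NM+\epsilon}{NM+2\epsilon}.
\label{eq:FN}
\end{equation}
The value $F_2=(1+M)/2$ is that of the usual analyzer.
Any other $N\geq3$ is reached with $a_j\propto(\omega^{-j},\omega^{-2j})$ and $b_j\propto(\omega^{j},\omega^{2j})$, where now $\omega=e^{2\pi i/N}$.
These unscaled vectors give $\bar b=0$, $\Psi=-\sqrt2N\ket{\Phi}$, $\Tr X=4N$ and $\bra{\Phi}X\ket{\Phi}=2N$, and hence Equation~\ref{eq:FN}.
They can be realized because a sufficiently attenuated transfer matrix extends to a unitary one, whose additional outputs are required to be dark.

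Equation~\ref{eq:FN} is the best possible fidelity for events with at most $N$ photons in the circuit.
This holds even with feed-forward, and even if the local laser is replaced by an arbitrary quantum state of auxiliary light in mode $f$.
To prove it, we count losses inside the circuit as further detections and fix a complete record $n$, which also fixes all feed-forward settings.
By convexity we may take the auxiliary state to be pure.
Let $\chi_j$ be the vector in which the partner of B is left when B and the auxiliary light produce the record with one count removed from output $j$.
With $x_j=u_j\otimes\chi_j$, the heralded state is
\begin{equation}
\rho\propto M\Big|\sum_j\sqrt{n_j}\,x_j\Big\rangle\Big\langle\sum_j\sqrt{n_j}\,x_j\Big|+\epsilon\sum_j\proj{x_j},
\end{equation}
where the sums run over outputs with $n_j>0$.
The $x_j$ are product vectors, also after any local correction or filter, so $\|x_j\|^2\geq2|\langle\Phi|x_j\rangle|^2$.
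Put $G=|\sum_j\sqrt{n_j}\langle\Phi|x_j\rangle|^2$ and $K=\sum_j|\langle\Phi|x_j\rangle|^2$.
The Cauchy-Schwarz inequality gives $G\leq NK$, and therefore
\begin{equation}
F\leq\frac{MG+\epsilon K}{MG+2\epsilon K}\leq F_N.
\end{equation}
Events in which A is lost add only separable states, with $F\leq1/2$.
This is the counterpart, for Bell-state measurements, of the $1/N$ bound on distillation. \cite{Somhorst2026}
At a given photon number, no nonclassical auxiliary light in mode $f$ yields a higher fidelity than a laser.

The error vanishes as $N$ grows, but the event $\bar b=0$ becomes rare.
Feed-forward lets us enforce this condition instead of waiting for it.
For each polarization, we tap fractions $t_A$ and $t_B$ from the two inputs, mix the taps on a 50:50 BS, and measure conjugate quadratures with strong local oscillators in mode $f$. \cite{Braunstein1998}
Homodyne detection is blind to light outside this mode. \cite{Aichele2002}
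On the tapped modes, an outcome $\xi\in\mathbb{C}$ applies \cite{Fan1994}
\begin{equation}
\pi^{-1/2}e^{-|\xi|^2/2}\bra{0}\exp(\xi^*\hat a-\xi\hat b+\hat a\hat b).
\end{equation}
The untapped beams are delayed, displaced by amounts $-\delta_A$ and $-\delta_B$ that depend on $\xi$, and sent to click detectors.
Success is the absence of any click.
This projects each beam onto the coherent state $\ket{\delta}$ in mode $f$, and onto vacuum in all other modes.
In terms of the input modes $\hat a$ and $\hat b$, the complete measurement on one polarization is
\begin{align}
&\pi^{-1/2}e^{-(|\xi|^2+|\delta_A|^2+|\delta_B|^2)/2}\nonumber\\
&\qquad\times\bra{0}\exp\big(s_A\hat a+s_B\hat b+\sqrt{t_At_B}\,\hat a\hat b\big),
\label{eq:ff}
\end{align}
with $s_A=\sqrt{t_A}\,\xi^*+\sqrt{1-t_A}\,\delta_A^*$ and $s_B=-\sqrt{t_B}\,\xi+\sqrt{1-t_B}\,\delta_B^*$.

First we send all of A to the homodyne detectors, so that $t_A=1$ and $\delta_A=0$.
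With $t_B=t$, the choice $\delta_B=\xi^*\sqrt{t/(1-t)}$ makes $s_B=0$ for every outcome.
In Equation~\ref{eq:ff}, $\hat b$ then appears only in the product $\hat a\hat b$.
A photon B in mode $f$ can therefore vanish only together with a photon A in the same mode and with the same polarization.
If A is lost or mismatched, the success amplitude is exactly zero.
Otherwise the two photons are projected onto $\ket{\Phi}$, and the partner of A is left with the amplitude $\sqrt{t/2}\,\psi$.
The Gaussian prefactor, squared and integrated over $\xi$, contributes $1-t$ for each polarization.
For every $\psi$ we obtain
\begin{equation}
F=1,\qquad P=\tfrac12\eta M\,t(1-t)^2,
\label{eq:unit}
\end{equation}
and the success probability reaches $P=2\eta M/27$ at $t=1/3$.
Loss, dephasing and timing jitter of the QD photon now cost rate but no fidelity.

This circuit is the feed-forward amplifier of Josse \textit{et al.}, \cite{Josse2006} with the QD photon injected into the port that is normally empty.
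Parametric amplifiers, \cite{Clausen2000,Chen2020} and post-selection on homodyne outcomes, \cite{Fuwa2014} have been considered before for continuous-variable teleportation.
What we add is that the measurement-based amplifier, followed by a test for vacuum, is a Bell-state analyzer that rejects mode mismatch.
It does need B to be present, since two empty inputs also give a herald.
Equation~\ref{eq:unit} therefore does not extend to weak pulses, for which we have only Equations~\ref{eq:Vk} and \ref{eq:laser}.

When both photons are imperfect, as for two QDs, we take $t_A=t_B=t$ and also set $\delta_A=-\xi\sqrt{t/(1-t)}$.
Then $s_A=s_B=0$, and the prefactor contributes $(1-t)/(1+t)$ per polarization.
All events with exactly one photon in $f$ are rejected.
Two photons in $f$ herald $\ket{\Phi}$ with weight $t^2/2$.
A photon outside $f$ avoids the click detectors only if it is lost or tapped.
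If this happens to both photons, the partners are left maximally mixed, with weight one.
Extending the odds to include loss,
\begin{equation}
\kappa_A=\frac{1-\eta_A+t\eta_A(1-M_A)}{t\eta_AM_A},
\end{equation}
and likewise for B, we have $\rho\propto\frac12\proj{\Phi}+\frac14\kappa I$ with $\kappa=\kappa_A\kappa_B$.
Hence
\begin{equation}
F=\frac{2+\kappa_A\kappa_B}{2+4\kappa_A\kappa_B},
\label{eq:product}
\end{equation}
whatever the structure of the mismatched parts.
At $t=\sqrt2-1$ the success probability is $(\sqrt2-1)^4\eta_A\eta_BM_AM_B(\frac12+\kappa)$, or about 1.5\,\% for good sources.

For $M_A=M_B=0.98$ and no loss, the infidelity is $6.2\times10^{-4}$.
The usual analyzer gives $(1-M_AM_B)/2=2.0\times10^{-2}$ for orthogonal mismatched parts.
Distillation would need about 32 single photons for each input to achieve the same gain.
Unlike Equation~\ref{eq:unit}, this result is sensitive to loss.
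At the same $t$, an additional 2\,\% loss on each photon raises the infidelity to $7.4\times10^{-3}$, and at 5\,\% the advantage is gone.

It remains to show that Equation~\ref{eq:product} is optimal.
We take lossless inputs with $M_A,M_B\geq0.98$, so that $\kappa_A,\kappa_B\leq1/49$, and mutually orthogonal mismatched parts.
Every record of a circuit with auxiliary laser light in mode $f$ leaves a state of the form of Equation~\ref{eq:two}.
This includes feed-forward, any number of counts, and local filters on the partners, with homodyne detection as a limiting case.
We must prove $L(\rho)\geq0$ for
\begin{equation}
L(W)=(2+\kappa)\Tr W-(2+4\kappa)\bra{\Phi}W\ket{\Phi}.
\end{equation}
If $W$ is a sum of projectors onto product vectors, then $(1-\kappa)\Tr W\leq L(W)\leq(2+\kappa)\Tr W$.
Put $w=\Tr X+\Tr Y$.
Because $\kappa_A,\kappa_B\geq49\kappa$, the terms $X$ and $Y$ contribute at least $49\kappa(1-\kappa)w$.

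We regard $\Psi$ as the $2\times2$ matrix $\bar a\bar b^{\mathsf T}-T$, with $T=\sum_ia_ib_i^{\mathsf T}$, and call its traceless part $\Psi_0$.
From $\det\Psi=\frac12\langle\Phi|\Psi\rangle^2+\det\Psi_0$ and $|\det\Psi_0|\leq\frac12\|\Psi_0\|^2$, we find
\begin{align}
L(\proj{\Psi})&=(2+\kappa)\|\Psi_0\|^2-3\kappa|\langle\Phi|\Psi\rangle|^2\nonumber\\
&\geq-6\kappa|\det\Psi|.
\end{align}
Writing $[a,a']=a_Ha'_V-a_Va'_H$, we also have
\begin{equation}
\det\Psi=\det T-\sum_i[a_i,\bar a-a_i]\,[b_i,\bar b-b_i],
\end{equation}
so that $|\det\Psi|\leq|\det T|+w/2$.
Since $49(1-\kappa)-3>41$, it suffices to show
\begin{equation}
L(Z)\geq6|\det T|-41w.
\label{eq:goal}
\end{equation}

Let $Q_a=\sum_i\proj{a_i}$, with trace $\tau_a$, and define $Q_b$ and $\tau_b$ likewise.
We put $\tau=\tau_a\tau_b$, which we may assume to be nonzero, and
\begin{equation}
\Delta=\sqrt{\det Q_a\det Q_b}\leq\frac{\tau}{4},\qquad\theta=\frac{\|\bar a\|\,\|\bar b\|}{\sqrt\tau}.
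\end{equation}
The Cauchy-Binet formula $\det T=\sum_{i<l}[a_i,a_l][b_i,b_l]$ gives both $|\det T|\leq\Delta$ and $2|\det T|\leq\Tr Z$.
The component $a_i^\perp$ of $a_i$ orthogonal to $\bar a$ is no longer than $a_i$ or $\bar a-a_i$.
Together with $\|\bar b\|^2\leq2\|\bar b-b_i\|^2+2\|b_i\|^2$, this gives $\|\bar b\|^2\sum_i\|a_i^\perp\|^2\leq2w$, and thus $\|\bar b\|^2\det Q_a\leq2w\tau_a$.
Multiplying by the same inequality with A and B exchanged, we obtain
\begin{equation}
\theta\Delta\leq2w,
\label{eq:theta}
\end{equation}
which holds trivially if $\bar a$ or $\bar b$ vanishes.

If $\theta\geq1/5$, then $|\det T|\leq10w$, and $L(Z)\geq2(1-\kappa)|\det T|$ implies Equation~\ref{eq:goal}.
If $\theta<1/5$, we use $Z=Q_a\otimes Q_b-\sum_i\proj{a_i}\otimes\proj{b_i}$.
The subtracted sum has a trace of at most
\begin{equation}
2w+2\min(\tau_a\|\bar b\|^2,\tau_b\|\bar a\|^2)\leq2w+2\theta\tau.
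\end{equation}
Pairing the eigenvalues of $Q_a$ and $Q_b$ in decreasing order shows that $2\bra{\Phi}Q_a\otimes Q_b\ket{\Phi}=\Tr(Q_aQ_b^{\mathsf T})\leq\tau-2\Delta$.
Therefore
\begin{align}
L(Z)\geq{}&6\Delta+[1-\kappa-2(2+\kappa)\theta](\tau-4\Delta)\nonumber\\
&-2(2+\kappa)(w+4\theta\Delta).
\end{align}
The square bracket is positive, and by Equation~\ref{eq:theta} the last term is at least $-18(2+\kappa)w>-41w$ when $w>0$, and zero otherwise.
This proves Equation~\ref{eq:goal}.
In this range of overlaps, Equation~\ref{eq:product} is thus exactly the highest fidelity that laser light can guarantee from $M_A$ and $M_B$.

To conclude, the two-photon visibility between a QD and a laser does not bound the fidelity of a relay built from them.
For attenuated pulses, higher-order coincidences suppress both the mode mismatch and the laser-laser background without limit, although at a steep cost in rate.
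For a single-photon qubit in the laser mode, a local laser attains the best fidelity allowed at each photon number, and feed-forward removes the error altogether at a fixed cost in rate.
For two QDs, the errors of the two sources multiply rather than add.
We have not shown that the success probabilities are optimal, or that Equation~\ref{eq:product} remains optimal for overlaps below 98\,\%.
Whether weak pulses can also be teleported with vanishing error at a constant rate is left open.
The feed-forward analyzer needs only a mode-matched laser, homodyne detection, a delay line and efficient click detectors, which makes it a natural next step for telecom QD sources.

\begin{thebibliography}{99}
\bibitem{Hong1987} C. K. Hong, Z. Y. Ou, and L. Mandel, Phys. Rev. Lett. \textbf{59}, 2044 (1987).
\bibitem{Bennett1993} C. H. Bennett \textit{et al.}, Phys. Rev. Lett. \textbf{70}, 1895 (1993).
\bibitem{Jacobs2002} B. C. Jacobs, T. B. Pittman, and J. D. Franson, Phys. Rev. A \textbf{66}, 052307 (2002).
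\bibitem{Rarity2005} J. G. Rarity, P. R. Tapster, and R. Loudon, J. Opt. B \textbf{7}, S171 (2005).
\bibitem{Bennett2009} A. J. Bennett \textit{et al.}, Nat. Phys. \textbf{5}, 715 (2009).
\bibitem{Stevenson2013} R. M. Stevenson \textit{et al.}, Nat. Commun. \textbf{4}, 2859 (2013).
\bibitem{Felle2015} M. Felle \textit{et al.}, Appl. Phys. Lett. \textbf{107}, 131106 (2015), arXiv:1507.02962.
\bibitem{Huwer2017} J. Huwer \textit{et al.}, Phys. Rev. Applied \textbf{8}, 024007 (2017).
\bibitem{Anderson2020} M. Anderson \textit{et al.}, npj Quantum Inf. \textbf{6}, 14 (2020).
\bibitem{Lam2025} H. Lam \textit{et al.}, arXiv:2504.12111.
\bibitem{Grayson2026} M. Grayson \textit{et al.}, arXiv:2602.10317.
\bibitem{Joos2026} R. Joos \textit{et al.}, arXiv:2611.19954.
\bibitem{Sparrow2017} C. Sparrow, Ph.D. thesis, Imperial College London (2017).
\bibitem{Marshall2022} J. Marshall, Phys. Rev. Lett. \textbf{129}, 213601 (2022).
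\bibitem{Saied2024} J. Saied \textit{et al.}, arXiv:2404.14217.
\bibitem{Somhorst2024} F. H. B. Somhorst \textit{et al.}, arXiv:2404.14262.
\bibitem{Somhorst2026} F. H. B. Somhorst \textit{et al.}, arXiv:2601.05947.
\bibitem{Hoven2026} S. N. van den Hoven, G. B. Lamers, and J. J. Renema, arXiv:2609.01019.
\bibitem{Asenbeck2024} B. E. Asenbeck \textit{et al.}, arXiv:2406.10331.
\bibitem{Sun2007} F. W. Sun \textit{et al.}, Phys. Rev. Lett. \textbf{99}, 043601 (2007).
\bibitem{Tichy2010} M. C. Tichy \textit{et al.}, Phys. Rev. Lett. \textbf{104}, 220405 (2010).
\bibitem{Guanzon2022} J. J. Guanzon, M. S. Winnel, A. P. Lund, and T. C. Ralph, Phys. Rev. Lett. \textbf{128}, 160501 (2022).
\bibitem{Braunstein1998} S. L. Braunstein and H. J. Kimble, Phys. Rev. Lett. \textbf{80}, 869 (1998).
\bibitem{Aichele2002} T. Aichele, A. I. Lvovsky, and S. Schiller, arXiv:quant-ph/0107080.
\bibitem{Fan1994} H.-Y. Fan and J. R. Klauder, Phys. Rev. A \textbf{49}, 704 (1994).
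\bibitem{Josse2006} V. Josse \textit{et al.}, Phys. Rev. Lett. \textbf{96}, 163602 (2006).
\bibitem{Clausen2000} J. Clausen, T. Opatrn\'y, and D.-G. Welsch, arXiv:quant-ph/0003142.
\bibitem{Chen2020} X. Chen and Z. Y. Ou, arXiv:2006.08133.
\bibitem{Fuwa2014} M. Fuwa \textit{et al.}, Phys. Rev. Lett. \textbf{113}, 223602 (2014).
\end{thebibliography}

\end{document}
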